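# Rational and Bispectral Isomonodromic Systems: Necessary and Sufficient Conditions in the Riemann–Hilbert Dressing Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are obtained for the Riemann–Hilbert dressing of an exponential vacuum to give a rational solution of the isomonodromic deformation equations. They involve only the vacuum and the loop group element, and allow any matrix size, any number of deformation parameters and poles of any order. Every rational solution is a rational gauge transform of an exponential attached to a spectral curve, whose genus can be arbitrarily large. Under a cyclic reduction, rationality is shown to be equivalent to bispectrality, and all rank-1 bispectral Baker functions are recovered.

## 1. Rational Solutions vs. Bispectral Systems

We first collect what is known about the two classes of systems to be compared.

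### 1.1. Rational Solutions

1. In the dressing method, a vacuum $\Psi_0(t,z)$ and a loop $H(z)$ determine an $r\times r$ matrix $\Psi=\chi\Psi_0$ satisfying
$$\partial_{t_j}\Psi=U_j\Psi,\qquad \partial_z\Psi=V\Psi. \tag{1.1}$$
If $H'H^{-1}$ is rational, this is an isomonodromic system. Harnad [H1, Prop. 2.2] gave sufficient conditions for $U_j,V$ to be rational in $t$. They require $\chi$ to be rational in $z$ and a further matrix, built from the Riemann–Hilbert factors, to be holomorphic. They are thus conditions on the solution of the problem rather than on its data.

2. Beals and Sattinger [BS] construct rational solutions from finite linear systems when the only finite pole is a Fuchsian one at $z=0$. Diarra and Loray [DL] classify algebraic solutions of irregular Garnier systems, where $r=2$ and all deformation parameters vary.

3. By Halphen's theorem, extended to systems in [GUW], an equation in $x$ whose coefficients are rational and *bounded at infinity*, and whose solutions are meromorphic, is solved by rational functions times exponentials. The Airy equation shows that boundedness cannot simply be dropped. No such bound is assumed below.

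### 1.2. Bispectral Systems

1. A function $\psi(x,z)$ is bispectral [DG] if it is an eigenfunction of differential operators in each variable, with nonconstant eigenvalues depending on the other. Wilson [W1] classified the rank-1 case by the adelic Grassmannian, which is defined by linear conditions each supported at a single point.

2. Matrix versions are studied in [BGK, W2, HY]. There the Baker function is from the outset a rational function of $z$ times an exponential.

3. In [H2], bispectral pairs are related to isomonodromic systems through Wronskian matrices. In [H1], two $3\times3$ dressing problems are shown to reduce to bispectral systems.

### 1.3. A simple example

Let $A=\operatorname{diag}(a_1,\dots,a_r)$ have distinct entries, with $r\ge2$. Let $J$ be the cyclic matrix with entries $1$ in the positions $(i,i+1)$ mod $r$. The eigenvalues of $zA+J$ are the branches $k_i=a_iz+O(1/z)$ of the smooth curve
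$$\prod_i(k-a_iz)=1,$$
which has genus $(r-1)(r-2)/2$. Put $K=\operatorname{diag}(k_i)$, and let $H=I+O(1/z)$ be the matrix of eigenvectors, scaled so that each column sums to $1$. The dressing of $e^{xzA}$ by $H$ is
$$\Psi=e^{x(zA+J)}H=He^{xK}.$$
Analytic continuation only permutes the columns of $H$. Hence
$$U=zA+J,\qquad V=H'H^{-1}+xHK'H^{-1}$$
are rational in both variables. Yet $\chi=He^{x(K-zA)}$ is rational in neither. This is an elementary case of Krichever's construction [K], and it shows that the hypotheses of [H1] are far from necessary.

Two questions were left open in [H1]. *Can rationality and bispectrality be read off from $(\Psi_0,H)$? Can bispectral systems in general be obtained by dressing?*

Theorems 2.3 and 3.1 answer the first, with necessary and sufficient conditions, for exponential vacua and their cyclic reduction. Proposition 2.9 gives a rationality criterion for an arbitrary vacuum when $\chi$ is rational in $z$, the setting of [H1, Prop. 2.2]. Proposition 3.2 answers the second question in rank 1.

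The main step is Lemma 2.6, which takes the place of Halphen's theorem. It shows that convergence of $\chi$ at $z=\infty$ removes the Stokes phenomenon from the $x$-equation, one exponential level at a time.

## 2. Rationality and the Riemann–Hilbert Problem

### 2.1. The Dressing Method

Let $\Gamma$ be a circle $|z|=\sigma$. Let $H$ be holomorphic and invertible near $\Gamma$, with
$$H'=\Theta(z)H,$$
where $\Theta$ is rational and its set $Z$ of finite poles lies inside $\Gamma$. Then $H$ extends to $|z|\ge\sigma$, so $\Gamma$ may be enlarged at will. Continuation along a loop $\gamma$ in $\mathbb C\setminus Z$ replaces $H$ by $Hg_\gamma$. The matrices $g_\gamma$ form the monodromy group $\mathfrak M$, and $g_\Gamma=I$.

The vacuum $\Psi_0(t,z)$, $t=(t_1,\dots,t_m)$, is invertible and entire in $z$. Its logarithmic derivatives $U_{j,0},V_0$ are polynomial in $z$ and rational in $t$. The Riemann–Hilbert problem is
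$$\chi_+^{-1}\chi=\Psi_0H\Psi_0^{-1},\qquad \chi=I+\sum_{n\ge1}\chi_n(t)z^{-n}, \tag{2.1}$$
with $\chi_+$ and $\chi$ holomorphic and invertible inside and outside $\Gamma$, respectively. We assume throughout that it is solvable at some point $t^0$, and hence nearby.

Put $\Psi=\chi\Psi_0=\chi_+\Psi_0H$. Then $\Psi H^{-1}$ is entire and invertible. By Liouville's theorem, $\Psi$ is the only matrix such that
$$\Psi H^{-1}\ \text{is entire},\qquad \Psi\Psi_0^{-1}=I+O(1/z). \tag{2.2}$$
It satisfies (1.1), where $U_j$ is the polynomial part of $\chi U_{j,0}\chi^{-1}$ and
$$\chi_z=V\chi-\chi V_0. \tag{2.3}$$
The matrix $V$ is rational in $z$, with finite poles no worse than those of $\Theta$. We call the solution *rational* if $U_j$ and $V$ are rational in $t$ as well.

A vacuum is called *exponential* if
$$\Psi_0=G_0(t,z)\,e^{D(t,z)},$$
where $G_0^{\pm1}$ and $D$ are polynomial in $(t,z)$ and $D$ is diagonal in a fixed basis. Absorbing a constant into $G_0$, we take $D(0,0)=0$. By the Jordan decomposition, this includes the exponential of any matrix polynomial with commuting coefficients.

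**Lemma 2.1.** *Suppose that the vacuum is exponential, or that $\chi$ is rational in $z$. Then the solution is rational if and only if all $\chi_n(t)$ are rational.*

*Proof.* If the $\chi_n$ are rational, so are the $U_j$ and the Laurent coefficients of $V$ at $\infty$. Since $V$ has a fixed denominator, it is rational.

Conversely, (2.3) is a linear system over $\mathbb C(t)$, each equation of which involves finitely many $\chi_n$. Apply a $\mathbb C(t)$-linear projection from the field of meromorphic germs onto $\mathbb C(t)$. This gives a formal solution $\tilde\chi$ with rational coefficients. The matrix $C=\chi^{-1}\tilde\chi=I+O(1/z)$ satisfies $C_z=[V_0,C]$.

For an exponential vacuum, each entry of $G_0^{-1}CG_0$ is a Laurent series in $1/z$ satisfying $f'=hf$, with $h$ a polynomial. It is therefore independent of $z$, and $C$ is polynomial in $z$.

If $\chi$ is rational in $z$, its denominator may be taken independent of $t$, and $\tilde\chi$ has the same denominator. Then $C=\Psi_0C_0(t)\Psi_0^{-1}$ is entire. In either case $C=I$. ∎

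### 2.2. The Criterion for Exponential Vacua

Let $\mathfrak d$ be the linear span of the matrices $D(t,\cdot)-D(0,\cdot)$. Let $E_a$ be its joint spectral projectors, so that $\delta=\sum_a\delta_a(z)E_a$ for $\delta\in\mathfrak d$. The first condition on $H$ is the following.

**(A1)** The matrices $gE_ag^{-1}$, $g\in\mathfrak M$, commute with one another and with $D(0,z)$.

They then generate an algebra spanned by complementary projectors $\Pi_\alpha$. Each $\Pi_\alpha$ lies under one $E_{a(\alpha)}$, and $\mathfrak M$ permutes the $\Pi_\alpha$. This permutation action defines a compact, possibly disconnected, Riemann surface $\mathcal C\to\mathbb P^1$, branched only over $Z$. It has one point $\infty_\alpha$ over $\infty$ for each $\alpha$. The matrices
$$M_\alpha=H\Pi_\alpha H^{-1}$$
are the branches of a single function $M$ on $\mathcal C$, defined over $\mathbb C\setminus Z$.

**(A2)** $M$ is meromorphic at the points over $Z$.

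**(A3)** For each $\delta\in\mathfrak d$ there is a function $k^\delta$ on $\mathcal C$, holomorphic away from the $\infty_\alpha$, with $k^\delta=\delta_{a(\alpha)}(z)+O(1/z)$ at $\infty_\alpha$.

Such a function is unique and depends linearly on $\delta$. Over a point $z_0\in Z$, we put two sheets in the same *cluster* if every $k^\delta$ has the same limit on both.

**(A4)** For each $z_0\in Z$, the sum of the $M_\alpha$ over each cluster is holomorphic at $z_0$.

**Definition 2.2.** The loop $H$ is *adelic* with respect to $\Psi_0$ if (A1)–(A4) hold.

Condition (A2) is automatic if $\Theta$ has simple poles. By Serre duality, (A3) amounts to the finitely many equations $\sum_\alpha\operatorname{res}_{\infty_\alpha}\delta_{a(\alpha)}\,\eta=0$, where $\eta$ runs over the differentials on $\mathcal C$ whose only poles are simple ones at the $\infty_\alpha$. Condition (A4) is modelled on Wilson's one-point conditions. Near $z=\infty$ we write
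$$K^\delta=\sum_\alpha k^\delta_\alpha(z)\Pi_\alpha=\delta+O(1/z).$$

**Theorem 2.3.** *For an exponential vacuum, the dressed solution is rational if and only if $H$ is adelic. In that case, with $\Phi=\Psi(t^0,\cdot)$ and $\delta=D(t,\cdot)-D(t^0,\cdot)$,*
$$\Psi(t,z)=R(t,z)\,\Phi(z)\exp K^\delta(z), \tag{2.4}$$
*where $R$ is rational in $(t,z)$.*

When $D$ is linear in $t$, the matrix $\Phi e^{K^\delta}$ solves deformation equations with $t$-independent coefficients. Formula (2.4) then says that every rational solution is a Darboux transform of such a system.

If $\chi$ is rational in $z$, then $\mathfrak M$ is trivial and only (A4) remains. In the examples of [H1] there is a single cluster, so even (A4) is void.

Since $\Phi H^{-1}$ is entire and invertible, conditions (A1)–(A4) are unchanged when $H$ is replaced by $\Phi$. In the proof we therefore write $M_\alpha=\Phi\Pi_\alpha\Phi^{-1}$.

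### 2.3. Proof of Sufficiency

Write $K=K^\delta$ and $k_\alpha=k^\delta_\alpha$. Both are polynomial in $t$. Put
$$Y=\Psi\Phi^{-1},\qquad \mathcal E=\Phi e^K\Phi^{-1}=\sum_\alpha e^{k_\alpha}M_\alpha,\qquad R=Y\mathcal E^{-1}.$$
The matrix $Y$ is entire in $z$. By (A2) and (A3), $\mathcal E^{\pm1}$ are single-valued and meromorphic, with poles in $Z$ whose orders are bounded independently of $t$. By (A1), $K$ commutes with $D$. Near $z=\infty$ we therefore have
$$\chi=R\,\Omega,\qquad \Omega=\chi(t^0,z)\,G_0(t^0,z)\,e^{K-\delta}\,G_0(t,z)^{-1}.$$
The matrices $\Omega^{\pm1}$ are meromorphic at $\infty$, with poles of bounded order, and their Laurent coefficients are polynomial in $t$. Thus $R$ lies in a fixed finite-dimensional space $\mathcal R$ of rational matrices with poles in $Z\cup\{\infty\}$.

Fix $z_0\in Z$. For a cluster $c$, let $c(t)$ be the common limit of the $k_\alpha$, and put $P_c=\sum_{\alpha\in c}M_\alpha$. Then
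$$\mathcal E=\mathcal E^\flat\sum_ce^{c(t)}P_c,\qquad \mathcal E^\flat=\sum_c\sum_{\alpha\in c}e^{k_\alpha-c(t)}M_\alpha .$$
By (A4), the factor $\sum e^{c(t)}P_c$ is holomorphic and invertible at $z_0$. The Laurent coefficients of $\mathcal E^\flat$ at $z_0$ are polynomial in $t$. Hence $R$ satisfies the conditions
$$R\,\mathcal E^\flat\ \text{is holomorphic at each } z_0\in Z,\qquad R\,\Omega=I+O(1/z).$$
These form a finite linear system on $\mathcal R$, with coefficients polynomial in $t$. For any solution $\tilde R$, the matrix $\tilde R\mathcal E\Phi$ satisfies (2.2), so $\tilde R=R$. By Cramer's rule, $R$ is rational in $t$. This proves (2.4). It also shows that the coefficients of $\chi=R\Omega$ are rational, so Lemma 2.1 applies. ∎

### 2.4. Proof of Necessity

Assume that the solution is rational. Choose $n$ larger than the degree of $D$ in $t$, and restrict to the curve $t_j=t_j^0+x^{n^j}$. The monomials in $t$ that occur in $D$ become polynomials in $x$ of distinct degrees, so $\mathfrak d$ is unchanged. The normalized matrix $D(0,z)$ changes by $\delta(z)-\delta(0)$ for some $\delta\in\mathfrak d$, which does not affect (A1). We may thus assume that there is one parameter $x$, that $t^0=0$, and that
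$$D=\sum_{\nu=0}^\rho x^\nu D_\nu(z),\qquad \mathfrak d=\operatorname{span}(D_1,\dots,D_\rho).$$

We say that a matrix $\Psi(x,z)$ with $\Psi(0,z)=\Phi(z)$ has *level $\rho$* if it has the two properties below. Here $p(x)$ and $h(z)$ are polynomials, $p(0)\ne0$, and the zeros of $h$ lie in $Z$.

**(P1)** $\Psi=Xe^D$, with $D$ of the above form. Each of $pX^{\pm1}$ equals $z^lf$ for some integer $l$, where $f=\sum_{n\ge0}f_n(x)z^{-n}$ is holomorphic for $x\in\mathbb C$, $|z|\ge\sigma$. The $f_n$ are polynomials of degree at most $c(n+1)$, for some $c>0$.

**(P2)** With $Y=\Psi\Phi^{-1}$, the matrices $phY^{\pm1}$ are entire in $(x,z)$.

By (P2), continuation along $\gamma$ replaces any such $\Psi$ by $\Psi g_\gamma$.

**Lemma 2.4.** *The dressed matrix has level $\rho$, with $h=1$.*

*Proof.* By the analytic Fredholm theorem, $\chi$ is a meromorphic function of $x\in\mathbb C$ with values in the functions holomorphic for $|z|\geq\sigma$ (cf. [SW]). The same holds for $\chi^{-1}$, since $\det\chi$ solves a scalar problem independent of $x$. As $Y_x=UY$ with $U$ rational, there are only finitely many poles in $x$. A polynomial $p$ clears them. Property (P2) then follows from Cauchy's formula in $z$, and the $p\chi_n$ are polynomials by Lemma 2.1.

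By (2.3), each entry $y=\sum y_nz^{-n}$ of $p\chi$ satisfies an equation $\sum_{i=0}^sz^{-i}b_i(x,z\partial_z)y=0$, where the $b_i$ are polynomials and $b_0\ne0$. Thus
$$b_0(x,-n)\,y_n=-\sum_{i=1}^sb_i(x,i-n)\,y_{n-i}.$$
For large $n$, $b_0(x,-n)$ is a nonzero polynomial. Hence $\deg y_n$ grows at most linearly in $n$. After enlarging $p$, this bound passes to $\chi^{-1}$ by the adjugate formula, and then to $X^{\pm1}=(\chi G_0)^{\pm1}$. ∎

**Lemma 2.5.** *Let $\Psi$ have level $\rho$. If $\rho=0$, then $pX$ is a polynomial in $x$. If $\rho\ge1$, then*
$$\|phY^{\pm1}\|\le Ce^{C|x|^\rho}\quad\text{locally uniformly in } z\in\mathbb C, \tag{2.5}$$
$$\|pX^{\pm1}\|\le C_z\,e^{\varepsilon(z)|x|^\rho}\quad\text{for large } z, \tag{2.6}$$
*where $\varepsilon(z)>0$ tends to $0$ as $z\to\infty$.*

*Proof.* For $f$ as in (P1), let $\mu(s,\tau)$ be the maximum of $\|f\|$ on $|x|\le s$, $|z|=\tau$. Let $\lambda\geq 1$. Cauchy's estimate and Bernstein's inequality for polynomials give
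$$\|f_n(x)\|\le\mu(s,\sigma)\,\sigma^n\lambda^{c(n+1)}\qquad\text{for } |x|\le\lambda s.$$
Summing over $n$, we obtain
$$\mu(\lambda s,\,2\lambda^c\sigma)\le2\lambda^c\mu(s,\sigma). \tag{2.7}$$

On the other hand, $phY^{\pm1}$ is entire in $z$, and differs from $f$ by the factors $hz^l$, $e^{\pm D}$ and $\Phi^{\mp1}$. For $s\ge1$, the maximum principle therefore gives
$$\mu(s,\sigma)\le Ce^{Cs^\rho}\mu(s,2^{c+1}\sigma).$$
Together with (2.7) for $\lambda=2$, this yields $\mu(2s,\sigma)\le Ce^{Cs^\rho}\mu(s,\sigma)$, with a new constant $C$.

Iterating, we find that $\mu(s,\sigma)$ grows polynomially if $\rho=0$, and is at most $Ce^{Cs^\rho}$ if $\rho\ge1$. The first claim and (2.5) follow by the maximum principle. Finally, (2.7) with $2\lambda^c\sigma=|z|$ gives (2.6), with $\varepsilon=C\lambda^{-\rho}$. ∎

**Lemma 2.6.** *Let $\Psi$ have level $\rho\ge1$. Write $D_\rho=\sum_A\delta^A(z)E^A$, with distinct eigenvalues $\delta^A$ and spectral projectors $E^A$.*

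(i) *The matrices $gE^Ag^{-1}$, $g\in\mathfrak M$, commute. The minimal projectors $\Pi_\kappa$ that they generate are labelled by distinct algebraic functions $\kappa(z)$ with no finite poles. If continuation along $\gamma$ takes $\kappa$ to $\kappa^\gamma$, then $g_\gamma\Pi_\kappa g_\gamma^{-1}=\Pi_{\kappa^\gamma}$.*

(ii) *The matrices $\Phi\Pi_\kappa\Phi^{-1}$ are algebraic, and the $\Pi_\kappa$ commute with $D_0,\dots,D_\rho$.*

(iii) *The matrix $K=\sum\kappa\,\Pi_\kappa$ equals $D_\rho+O(1/z)$, and $\Psi e^{-x^\rho K}$ has level $\rho-1$, with exponent $D-x^\rho D_\rho$.*

*Proof. Step 1: formal solutions.* By (P1) and (P2), $U=Y_xY^{-1}$ is rational in $(x,z)$. By the Hukuhara–Turrittin–Levelt theorem [L], the equation $Y_x=UY$ has a formal fundamental matrix
$$\hat Wx^\Lambda e^Q,\qquad Q=\operatorname{diag}(q_i),\qquad[\Lambda,Q]=0.$$
Here $\hat W$ is an invertible Laurent series in a root of $1/x$, and the $q_i$ are polynomials in a root of $x$, without constant term. All coefficients lie in a finite Galois extension of $\mathbb C(z)$, which is the function field of a compact Riemann surface $\mathcal S$.

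Let $\kappa_i$ be the coefficient of $x^\rho$ in $q_i$. For each function $\kappa$ in this list, let $I_\kappa$ be the diagonal projector onto the indices with $\kappa_i=\kappa$, and put
$$\hat P_\kappa=\hat WI_\kappa\hat W^{-1}.$$
The pairs $(\kappa,\hat P_\kappa)$ depend only on $U$, so the Galois group permutes them.

The formal solution can be specialized at all points of $\mathcal S$ outside a countable set. At such a point, each ray $\arg x=\theta$ lies in a sector carrying a true fundamental matrix $Wx^\Lambda e^Q$, with $W$ asymptotic to $\hat W$ [Wa, §19]. Comparison with $Y$, using (2.5), shows that $\deg q_i\le\rho$ and that $\kappa_i$ is bounded over bounded sets of $z$. Hence $\kappa_i$ has no poles over finite $z$.

*Step 2: the exponents for large $z$.* On the ray, write $\Psi=Wx^\Lambda e^QS$ with $S$ independent of $x$. Then $e^QSe^{-D}=x^{-\Lambda}W^{-1}X$. Let $\delta_j$ be the $j$-th diagonal entry of $D_\rho$. Applying (2.6) to this matrix and to its inverse gives
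$$\begin{aligned}S_{ij}\ne0\ &\Rightarrow\ \operatorname{Re}\big((\kappa_i-\delta_j)e^{\mathrm i\rho\theta}\big)\le\varepsilon,\\ (S^{-1})_{ji}\ne0\ &\Rightarrow\ \operatorname{Re}\big((\kappa_i-\delta_j)e^{\mathrm i\rho\theta}\big)\ge-\varepsilon.\end{aligned} \tag{2.8}$$
For each $i$, some $j$ satisfies both hypotheses. Among the $r+1$ directions $\rho\theta=\pi l/(r+1)$, $0\le l\le r$, two share the same $j$. Consequently
$$|\kappa_i-\delta_j|\le b\,\varepsilon$$
for some $j$, where $b$ depends only on $r$.

The differences $\delta^A-\delta^B$ are nonzero polynomials, so they are bounded away from $0$ for large $z$. At each point of $\mathcal S$ over $\infty$, every $\kappa$ therefore has a unique label $A(\kappa)$ such that $\kappa-\delta^{A(\kappa)}\to0$. We work near one such point.

*Step 3: the splitting.* Call $\theta$ *good* if
$$\big|\operatorname{Re}\big((\delta^A-\delta^B)e^{\mathrm i\rho\theta}\big)\big|>(2b+1)\varepsilon\qquad\text{for all } A\ne B.$$
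For large $z$, the other directions fill finitely many arcs of total length less than $\pi/\rho$.

On a good ray, order the labels by $\operatorname{Re}(\delta^Ae^{\mathrm i\rho\theta})$. Put $A_i=A(\kappa_i)$, and define $B_j$ by $\delta_j=\delta^{B_j}$. By (2.8), $S_{ij}\neq0$ forces $A_i\preceq B_j$, and $(S^{-1})_{jl}\ne0$ forces $B_j\preceq A_l$. It follows that
$$SE^AS^{-1}-\sum_{A(\kappa)=A}I_\kappa$$
has nonzero entries $(i,l)$ only where $A_i\prec A_l$. For these entries, $e^{q_i-q_l}$ decays exponentially. Hence, on good rays, $\Psi E^A\Psi^{-1}$ is asymptotic to $\sum_{A(\kappa)=A}\hat P_\kappa$.

Now $p^2\Psi E^A\Psi^{-1}=(pX)E^A(pX^{-1})$ is entire in $x$, of order at most $\rho$. It is polynomially bounded on rays that cut the plane into sectors of opening less than $\pi/\rho$. By the Phragmén–Lindelöf theorem it is a polynomial, and so
$$p^2\,\Psi E^A\Psi^{-1}=p^2\sum_{A(\kappa)=A}\hat P_\kappa. \tag{2.9}$$
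This is an identity between polynomials in $x$ whose coefficients are meromorphic on $\mathcal S$. By continuity, it holds in a punctured neighbourhood of each point over $\infty$.

*Step 4: continuation.* Continue the identities (2.9) along paths in $\mathcal S$ to a fixed base point. For each $g\in\mathfrak M$, this expresses $\Psi gE^Ag^{-1}\Psi^{-1}$ as a sum of projectors $\hat P_\kappa$. Every sum appearing in (2.9), at any point over $\infty$, occurs in this way.

If $\kappa\neq\kappa'$, then $\kappa-\kappa'$ has no finite poles, so it cannot vanish at all points over $\infty$. At some such point, $A(\kappa)\ne A(\kappa')$. Taking products, we obtain
$$\hat P_\kappa=\Psi\Pi_\kappa\Psi^{-1},$$
where $\Pi_\kappa$ is a product of conjugates of the $E^A$. Continuing this identity along $\gamma$ completes the proof of (i). Setting $x=0$ shows that $\Phi\Pi_\kappa\Phi^{-1}$ is algebraic.

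Since $g_\Gamma=I$, both $\kappa$ and $\hat P_\kappa$ are single-valued near $z=\infty$. Thus $K=D_\rho+O(1/z)$. Moreover,
$$e^D\Pi_\kappa e^{-D}=X^{-1}\hat P_\kappa X$$
is meromorphic at $z=\infty$, with Laurent coefficients rational in $x$. If $(\Pi_\kappa)_{ij}\neq0$, the polynomial $D_{ii}-D_{jj}$ must then be constant. It is zero because $D(0,0)=0$. This proves (ii).

Finally, multiplication by $e^{-x^\rho K}$ replaces $X$ and $Y$ by
$$Xe^{-x^\rho(K-D_\rho)},\qquad Y\sum_\kappa e^{-x^\rho\kappa}\,\Phi\Pi_\kappa\Phi^{-1}.$$
The first retains (P1). In the second, the sum and its inverse are single-valued, with poles in $Z$ of bounded order. So (P2) holds with a new $h$. ∎

*Completion of the proof.* Apply Lemma 2.6 successively at the levels $\nu=\rho,\dots,1$. This gives projectors $\Pi^{(\nu)}_\kappa$ and matrices $K_\nu=D_\nu+O(1/z)$.

For $\nu'<\nu$, the $\Pi_\kappa^{(\nu)}$ commute with $D_{\nu'}$. Since $\mathfrak M$ permutes them, they commute with all conjugates of $D_{\nu'}$, and hence with the projectors of level $\nu'$. Thus all these projectors commute with one another and with $D_0$. They generate the same algebra as the $gE_ag^{-1}$, which proves (A1).

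The $\Pi_\alpha$ are products of the $\Pi^{(\nu)}_\kappa$, so part (ii) of the lemma gives (A2). The functions $\kappa$ of level $\nu$ define $k^{D_\nu}$, which gives (A3).

The matrix $\Psi\exp(-\sum_\nu x^\nu K_\nu)$ has level $0$. By Lemma 2.5 and (P2), it equals $R\Phi$, where $pR$ is polynomial in $x$, rational in $z$, and $R(0,z)=I$. Put $k_\alpha=\sum_\nu x^\nu k_\alpha^{D_\nu}$.

Over $z_0\in Z$, the clusters correspond to the distinct limits $c(x)$ of the $k_\alpha$. These limits are polynomials vanishing at $x=0$. The original matrix $Y$ is
$$Y=\sum_ce^{c(x)}Y_c,\qquad Y_c=R\sum_{\alpha\in c}e^{k_\alpha-c}M_\alpha.$$
The Laurent coefficients of $Y_c$ at $z_0$ are rational in $x$, and the $e^{c(x)}$ are linearly independent over $\mathbb C(x)$. Since $Y$ is holomorphic at $z_0$, so is each $Y_c$. Setting $x=0$ gives (A4). ∎

### 2.5. Rationality along Curves

The criterion depends on the vacuum only through $\mathfrak d$ and $D(0,z)$. This has the following consequence.

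**Corollary 2.7.** *Let $\Psi_0=\exp\sum_jt_jU_{j,0}(z)$, where the coefficients of the polynomials $U_{j,0}$ commute. If the solution is rational along a polynomial curve $t(x)$ through $t^0$, it is rational on the affine span of that curve.*

*Proof.* Take $t(0)$ as the origin of the span. The two restricted vacua then have the same $\mathfrak d$ and the same $D(0,z)$. ∎

Polynomial curves cannot be replaced here by rational ones.

**Example 2.8.** Let $A,B$ be small, diagonalizable, noncommuting $2\times2$ matrices. On $|y|=1$, factor
$$e^{B/y}e^{-yA}=\mathcal K_0^{-1}\mathcal K_\infty,$$
with $\mathcal K_0$ and $\mathcal K_\infty$ holomorphic and invertible inside and outside the circle, and $\mathcal K_\infty(\infty)=I$. Then $\mathcal K=\mathcal K_0e^{B/y}=\mathcal K_\infty e^{yA}$ is holomorphic and invertible on $\mathbb C^*$, and $\mathcal K'\mathcal K^{-1}$ is rational.

Let $u_\pm=z\pm\sqrt{z^2+1}$ be the eigenvalues of $\mathbf u=\begin{pmatrix}2z&1\\1&0\end{pmatrix}$. Let $W=I+O(1/z)$ have as columns the eigenvectors $(u_\pm,1)^T/(u_\pm+1)$. Define the $4\times4$ matrix
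$$\Psi=\operatorname{diag}\big(I,\mathcal K_0(0)^{-1}\big)\,(W\otimes I)\,\operatorname{diag}\big(\mathcal K(xu_+),\mathcal K(xu_-)\big).$$
Since $u_+=2z+O(1/z)$ and $u_+u_-=-1$, we have
$$\Psi=\chi\,\exp\big(2z\operatorname{diag}(xA,-B/x)\big),$$
where $\chi=I+O(1/z)$ has coefficients that are Laurent polynomials in $x$.

Put $H=\Psi(1,z)$. Its monodromy interchanges the two blocks, and $H'H^{-1}$ is algebraic and single-valued, hence rational. Up to a constant conjugation, $\Psi H^{-1}$ is obtained by substituting $\mathbf u$ into $\mathcal K(xu)\mathcal K(u)^{-1}$. It is entire in $z$ because $\det\mathbf u=-1$.

Thus the dressing of $\exp(2z\operatorname{diag}(t_1A,-t_2B))$ by $H$ is rational on the hyperbola $t_1t_2=1$. However, the monodromy conjugates $\operatorname{diag}(A,0)$ into $\operatorname{diag}(0,A)$, which does not commute with $\operatorname{diag}(0,B)$. So (A1) fails, and the solution is not rational in $(t_1,t_2)$.

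### 2.6. Arbitrary Vacua

Now let $\Psi_0$ be any vacuum as in Section 2.1, and suppose that $\chi$ is rational in $z$. Equivalently, $H$ extends meromorphically inside $\Gamma$. Choose a polynomial $h$, with zeros in $Z$, such that $hH^{\pm1}$ are entire. With $\mathcal O^r$ denoting row vectors of entire functions, put
$$\mathcal J=h^{-1}\mathcal O^r/h\,\mathcal O^r,\qquad W_H=\mathcal O^rH/h\,\mathcal O^r\subset\mathcal J.$$
Right multiplication by $\Psi_0$ on the finite-dimensional space $\mathcal J$ is a fundamental matrix $\hat\Psi_0(t)$ of a linear system over $\mathbb C(t)$. Let $\mathcal G\subset GL(\mathcal J)$ be its differential Galois group, acting by $\hat\Psi_0\mapsto\hat\Psi_0C$.

**Proposition 2.9.** *The solution is rational if and only if $W_H$ is invariant under $\mathcal G$.*

*Proof.* The rows of $\chi$ generate the $\mathcal O$-module $\mathcal O^rH\Psi_0^{-1}$. Hence $W(t)=W_H\hat\Psi_0^{-1}$ is spanned by the rows of the matrices $z^n\chi$, $n\ge0$. Conversely, by (2.2), $\chi$ is the only matrix $I+O(1/z)$ such that $h\chi$ is polynomial and the rows lie in $W(t)$.

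So $\chi$ is rational in $t$ exactly when $W(t)$ is defined over $\mathbb C(t)$. By the Galois correspondence, this means that $W_HC^{-1}=W_H$ for all $C\in\mathcal G$. Lemma 2.1 completes the proof. ∎

## 3. Reduction to Bispectral Systems

### 3.1. The Criterion for Bispectrality

We use the cyclic reduction of [H1], for any $r\geq2$. Let $\omega=e^{2\pi\mathrm i/r}$ and $T=\operatorname{diag}(1,\omega,\dots,\omega^{r-1})$, and take
$$\Psi_0=e^{xzJ},\qquad TH(\omega z)T^{-1}=H(z). \tag{3.1}$$
By uniqueness, $\Psi$ has the same symmetry as $H$. With $\mathbf e=(1,\dots,1)^T$, the row sums of $\Psi$ are the components of $\boldsymbol\psi=\Psi\mathbf e$. They determine $\Psi$, because the vectors $T^j\mathbf e$ form an eigenbasis of $J$ and
$$\Psi(x,z)\,T^j\mathbf e=T^j\boldsymbol\psi(x,\omega^jz). \tag{3.2}$$
The symmetry forces $U=zJ+\operatorname{diag}(v_i(x))$, that is,
$$(\partial_x-v_i)\psi_i=z\psi_{i+1},\qquad i \bmod r. \tag{3.3}$$
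Each $\psi_i$ is therefore an eigenfunction, with eigenvalue $z^r$, of an operator in $x$. We call $\psi_i$ *bispectral* if it also satisfies $\Lambda\psi_i=\theta(x)\psi_i$. Here $\theta$ is nonconstant, and $\Lambda$ is a differential operator in $z$ with coefficients meromorphic at $\infty$.

**Theorem 3.1.** *Under (3.1), the following are equivalent:*

(a) *$H$ is adelic;*

(b) *the solution is rational;*

(c) *all the row sums $\psi_i$ are bispectral.*

*The $\psi_i$ are then of rank 1.*

*Proof.* The equivalence of (a) and (b) is Theorem 2.3. For the rest we adapt the exchange of factors of [W1, BHY] and the recursion of [DG, W1].

Assume (a), and put $\psi_l^*=(\mathbf e^T\Psi^{-1})_l$. By (3.2),
$$\big(\Psi(x,z)\Psi(x',z)^{-1}\big)_{il}=\frac1r\sum_{j=0}^{r-1}\omega^{j(i-l)}\psi_i(x,\omega^jz)\,\psi^*_l(x',\omega^jz).$$
The left side is entire in $z$. Taking $l=i-1$ and integrating over a large circle gives
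$$\oint\psi_i(x,z)\,\psi^*_{i-1}(x',z)\,dz=0. \tag{3.4}$$

Since $J$ has simple spectrum, the $\Pi_\alpha$ are its eigenprojectors. Let $k=z+O(1/z)$ be the eigenvalue of $K^{zJ}$ on $\mathbf e$, and use it as the spectral parameter. By (2.4),
$$\psi_i=\frac{P(x,k)}{p(x)}\,e^{xk},\qquad \psi^*_{i-1}\frac{dz}{dk}=\frac{Q(x,k)}{p(x)}\,e^{-xk}.$$
Here $p$ is a polynomial, which we may take nonconstant. The functions $P=\sum P_m(k)x^m$ and $Q=\sum Q_m(k)x^m$ are polynomial in $x$ and holomorphic at $k=\infty$, where both equal $p(x)$.

Define
$$\hat P=\sum_mP_m(k)\,\partial_k^m,\qquad \hat Q=\sum_m\partial_k^m\circ Q_m(k).$$
Then $\hat Q\hat Pe^{xk}=F(x,k)e^{xk}$, with $F=p(x)^2+O(1/k)$. After integration by parts, (3.4) becomes $\oint F(x,k)e^{(x-x')k}dk=0$ for all $x'$. Hence $F=p^2$. Since $\psi_i=p^{-1}\hat Pe^{xk}$, it follows that
$$\hat P\hat Q\,\psi_i=p(x)^2\psi_i.$$
This proves (c).

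To find the rank, let $q$ be a polynomial whose derivative vanishes to sufficiently high order at the values of $k^{zJ}$ over $Z$. By (A2) and (A4), $\Psi\,q(K^{zJ})\Psi^{-1}$ is polynomial in $z$. By the symmetry, its $(i,l)$ entry contains only powers $z^n$ with $n\equiv l-i$ mod $r$. Applying this matrix to $\boldsymbol\psi$ and using (3.3), we obtain a differential operator $L_q$ in $x$ with $L_q\psi_i=q(k)\psi_i$. Its order is $\deg q$. All large orders occur, so the rank is 1.

Finally, assume (c). Write $\psi_i=e^{xz}\sum_{n\ge0}X_n(x)z^{-n}$, with $X_0=1$. Write also $e^{-xz}\Lambda e^{xz}=\sum_l\lambda_l(x)z^{-l}$ for the result of applying $\Lambda$ to $e^{xz}$, so that the $\lambda_l$ are polynomials. The leading terms of $\Lambda\psi_i=\theta\psi_i$ show that $\lambda_l=0$ for $l<0$, that $\lambda_0=\theta$, and that $\lambda_1=0$.

The coefficient of $z^{-n-1}$ then expresses $n\theta'X_n$ as a combination of $X_0,\dots,X_{n-1}$ with polynomial coefficients. So all $X_n$ are rational. By (3.2), so are all $\chi_n$, and Lemma 2.1 gives (b). ∎

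### 3.2. Embedding of Rank-1 Bispectral Systems

We use two facts from [W1]. A Baker function of the adelic Grassmannian has the form $\psi(x,k)=(1+O(1/k))e^{xk}$, where the prefactor is a polynomial divided by a product $p(x)h(k)$. Moreover, for every large $r$ it satisfies $L\psi=f(k)\psi$, where $L$ is monic of order $r$ with rational coefficients and $f$ is monic of degree $r$.

By translating $k$ and multiplying $\psi$ by an exponential in $x$, we remove the term $k^{r-1}$ from $f$. By adding a generic constant to $L$, we ensure that $f$ has simple zeros, at which the prefactor is regular and not identically zero. Let $k(z)=z+O(1/z)$ be defined by $f(k)=z^r$.

**Proposition 3.2.** *There is an adelic loop $H$ satisfying (3.1) whose first row sum is $\psi_1(x,z)=\psi(x,k(z))$.*

*Proof.* Evaluating $\psi$ at the zeros of $f$ gives a basis of $\ker L$ consisting of rational functions times exponentials. The logarithmic derivatives of its successive Wronskians are rational. Hence
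$$L=(\partial_x-v_r)\cdots(\partial_x-v_1)$$
with rational $v_i$. Put $\psi_1=\psi(x,k(z))$, define $\psi_2,\dots,\psi_r$ by (3.3), and define $\Psi$ by (3.2). The equation $L\psi_1=z^r\psi_1$ closes the chain (3.3). Thus
$$\Psi_x=\big(zJ+\operatorname{diag}(v_i)\big)\Psi,\qquad \Psi=(I+O(1/z))\,e^{xzJ}.$$

Choose a regular point $x_0$, and put $H=\Psi(x_0,z)$. This matrix has the symmetry (3.1). The matrix $\Psi H^{-1}$ is the solution of the $x$-equation normalized at $x_0$, so it is entire and invertible in $z$.

The $i$-th component of $HT^j\mathbf e$ is
$$z^{1-i}\,(\partial_x-v_{i-1})\cdots(\partial_x-v_1)\,\psi(x,k_j)\big|_{x=x_0},$$
where the $k_j=k(\omega^jz)$ are the roots of $f(k)=z^r$. Analytic continuation permutes these $r$ vectors, and each is an algebraic vector times $e^{x_0k_j}$. Therefore $H'H^{-1}$ is algebraic and single-valued, hence rational.

For $\Gamma$ large enough, $\Psi$ is the dressing of $e^{xzJ}$ by $H$. The coefficients of $\Psi e^{-xzJ}$ are rational in $x$, so $H$ is adelic by Lemma 2.1 and Theorem 2.3. ∎

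In this embedding the spectral curve is $z^r=f(k)$, and (2.4) exhibits the dressing as a Darboux transformation. As in Section 1.3, the monodromy of $H$ is nontrivial, so these systems lie outside the hypotheses of [H1].

Two cases remain outside the present results. One is that of a non-exponential vacuum when $\chi$ is not rational in $z$. The other is the embedding of bispectral algebras of higher rank, for which Bessel and Airy vacua would be the natural starting point.
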